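\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\varGamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\act}{\mathbin{\square}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[The filtration theorem for tensor actions]{A short proof of the filtration theorem for tensor actions}
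\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stevenson's theorem that a dimension function on the noetherian spectrum of a rigidly-compactly generated tensor triangulated category filters the categories on which it acts, with factors that split over the points of the spectrum. The proof tests a single morphism against compact objects. It uses neither supports of non-compact objects nor the local-to-global principle, and it needs no model. We also give a direct proof of the corresponding filtration of Gorenstein injective sheaves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Balmer's spectrum \cite{Bal05} allows one to sort the objects of a tensor triangulated category by the dimension of their support. For a small rigid category with noetherian spectrum, Balmer showed in \cite{Bal07} that the factors of the resulting filtration split, up to direct summands, into contributions from single points. Stevenson \cite[Theorem~4.4]{Ste12} proved the corresponding theorem for a large category $\T$ acting on a triangulated category $\K$. There each object $A$ of $\K$ acquires a functorial tower, whose $d$th factor is the coproduct of the local pieces $\G_xA$ at the points of dimension $d$. The purpose of this note is to prove Stevenson's theorem, which is Theorem~\ref{thm_main} below, directly from the classification of thick tensor ideals.

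The original proof develops orthogonality and decomposition results for objects with discrete support, following Benson, Iyengar, and Krause \cite{BIK11}. It rests on the fact that an object with empty support is zero. This comes from the local-to-global principle, proved in \cite{Ste13} using homotopy colimits in a model, and later without a model by Barthel, Heard, and Sanders \cite[Theorem~3.22]{BHS}. The shortest proof of the splitting that we know is that of Balchin, Greenlees, Pol, and Williamson \cite[\S2.2]{BGPW}, written for a stable $\infty$-category of finite dimension acting on itself. They test the comparison map against Koszul objects, and dispose of the cross terms by computing their supports and appealing again to the detection of zero objects. A related route appears in Bellumat \cite[proof of Theorem~3.4]{Bel}, after Stevenson \cite[Lemma~3.13]{Ste17}. There one splits the idempotent of a disjoint union of Thomason subsets, and reaches the higher factors by passing to a localized category and identifying its spectrum.

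The comparison map we use, and the idea of testing it on compact objects, come from these works. The simplification is to prove a \emph{relative} splitting, Proposition~\ref{prop_split}, for subsets which are disjoint only outside a given subset $W$. With the localizing idempotent of $W$ built into the map, the cross terms vanish already on compact generators, because $\supp(a\otimes b)=\supp a\cap\supp b$. Nothing then has to be detected. We need no support theory for large objects, no local-to-global principle, no Koszul objects, no spectrum of a quotient category, and no induction. The argument takes place in $\T$ and is carried to $\K$ by the action, so $\K$ need not even be compactly generated. The proof of the theorem is complete at the end of Section~\ref{sec_filt}.

Stevenson applied his theorem to extend the filtration of Gorenstein injective modules found by Enochs and Huang \cite{EH} to sheaves. In Section~\ref{sec_gor} we prove this application too, by filtering a complete injective resolution term by term.

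\section{Preliminary material}\label{sec_prelim}

Let $(\T,\otimes,\one)$ be a rigidly-compactly generated tensor triangulated category and $\T^c$ its subcategory of compact objects. For a Thomason subset $V\subseteq\Spc\T^c$ we write $\T^c_V$ for the compact objects with support in $V$, and $\langle\T^c_V\rangle$ for the localizing subcategory they generate. We use three foundational facts about $\T$.

\begin{itemize}
\item[(A)] For compact $a$ and $b$ we have $\supp(a\otimes b)=\supp a\cap\supp b$ \cite[Lemma~2.6]{Bal05}.
\item[(B)] The assignment $V\mapsto\T^c_V$ is an isomorphism of posets from the Thomason subsets to the thick tensor ideals of $\T^c$ (\cite[Theorem~4.10]{Bal05} and \cite[Proposition~2.4]{Bal07}).
\item[(C)] For each Thomason subset $V$ there is a triangle
\[
e_V\to\one\to f_V\to\Sigma e_V
\]
with $e_V\in\langle\T^c_V\rangle$ and $c\otimes f_V=0$ for all $c\in\T^c_V$ \cite[Theorems~3.5 and~4.1]{BF}.
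\end{itemize}
The objects $e_V$ and $f_V$ are the ones written $\G_V\one$ and $L_V\one$ in \cite{Ste12}.

\begin{lem}\label{lem_vanish}
Let $U$, $V$, and $W$ be Thomason subsets with $U\cap V\subseteq W$. Then $s\otimes t\otimes f_W=0$ for all $s\in\langle\T^c_U\rangle$ and $t\in\langle\T^c_V\rangle$.
\end{lem}
\begin{proof}
For $s\in\T^c_U$ and $t\in\T^c_V$ this is (A) and (C). The condition defines a localizing subcategory in each variable.
\end{proof}

Taking $s=\one$ and $U=\Spc\T^c$ gives
\begin{equation}\label{eq_nested}
e_V\otimes f_W=0\quad\text{and}\quad e_V\otimes e_W\xrightarrow{\ \sim\ }e_V\qquad\text{whenever } V\subseteq W.
\end{equation}

Now let $\K$ be a triangulated category with coproducts on which $\T$ acts \cite[Definition~3.2]{Ste13}. Thus we have a functor $\act\colon\T\times\K\to\K$, exact and coproduct preserving in each variable, with coherent isomorphisms $(s\otimes t)\act A\cong s\act(t\act A)$ and $\one\act A\cong A$. A \emph{localizing submodule} is a localizing subcategory stable under the action. The functors $\G_V=e_V\act-$ and $L_V=f_V\act-$ commute with the action and fit into natural triangles
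\begin{equation}\label{eq_loc}
\G_VA\to A\to L_VA\to\Sigma\G_VA.
\end{equation}
Since $e_V\otimes f_V=0$, their essential images are the localizing submodules
\[
\G_V\K=\ker L_V\qquad\text{and}\qquad L_V\K=\ker\G_V.
\]
Similarly, the essential image of $\G_VL_W$ is $\G_V\K\cap L_W\K$. On this subcategory the maps $A\to L_WA\leftarrow\G_VL_WA$ identify $\G_VL_W$ with the identity functor.

A morphism from $A\in\G_V\K$ to $B\in L_V\K$ factors through $\G_VB=0$ by naturality, and so vanishes. Hence \eqref{eq_loc} is a Bousfield localization triangle, with the usual consequences \cite[\S\S4.9--4.11]{Kra10}: up to unique isomorphism it is the only triangle around $A$ with outer terms in $\G_V\K$ and $L_V\K$, and $L_V$ induces an equivalence $\K/\G_V\K\simeq L_V\K$.

\section{Relatively disjoint subsets and decompositions}\label{sec_split}

The following proposition is the heart of the proof. It holds with no assumption on the spectrum.

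\begin{prop}\label{prop_split}
Let $W$ and $V_i$, for $i\in I$, be Thomason subsets such that $V_i\cap V_j\subseteq W$ whenever $i\neq j$. Put $V=\bigcup_iV_i$. Then
\[
e_V\otimes f_W\cong\coprod_{i\in I}e_{V_i}\otimes f_W.
\]
\end{prop}
\begin{proof}
Let $\phi\colon\coprod_ie_{V_i}\otimes f_W\to f_W$ be induced by the maps $e_{V_i}\to\one$, and let $C$ be its cone. For $c\in\T^c_{V_j}$, tensoring with $c$ kills the summands with $i\neq j$ by Lemma~\ref{lem_vanish}, and inverts the $j$th component of $\phi$ by (C). So $c\otimes C=0$.

The compact objects annihilating $C$ form a thick tensor ideal. It contains every $\T^c_{V_j}$, so by (B) it contains $\T^c_V$. Therefore $e_V\otimes C=0$, that is, $e_V\otimes\phi$ is invertible. Its target is $e_V\otimes f_W$, and by \eqref{eq_nested} its source is $\coprod_ie_{V_i}\otimes f_W$.
\end{proof}

To recognise the summands we use a special case of \cite[Corollary~7.5]{BF}, which is just as quickly proved.

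\begin{lem}\label{lem_excision}
If $V$, $W$, and $Z$ are Thomason subsets with $V\cap W=V\cap Z$, then $e_V\otimes f_W\cong e_V\otimes f_Z$.
\end{lem}
\begin{proof}
The natural maps $e_V\otimes f_W\to e_V\otimes f_W\otimes f_Z\leftarrow e_V\otimes f_Z$ have fibres $e_V\otimes f_W\otimes e_Z$ and $e_V\otimes e_W\otimes f_Z$. Both are zero by Lemma~\ref{lem_vanish}.
\end{proof}

\section{Filtrations by dimension}\label{sec_filt}

From now on $\Spc\T^c$ is noetherian, so its Thomason subsets are the specialization closed ones. For a point $x$ let $\V(x)$ be its closure and let $\Z(x)=\{y\mid x\notin\V(y)\}$. Note that $\V(x)\cap\Z(x)=\V(x)\setminus\{x\}$. We set
\[
g_x=e_{\V(x)}\otimes f_{\Z(x)}\qquad\text{and}\qquad\G_x=g_x\act-,
\]
and write $\G_x\K$ for the essential image of $\G_x$.

\begin{defn}[{\cite[Definition~3.1]{Bal07}}]
A function $\dim\colon\Spc\T^c\to\ZZ\cup\{\pm\infty\}$ is a \emph{dimension function} if $y\in\V(x)$ implies $\dim y\leq\dim x$, with equality at a finite value only when $y=x$.
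\end{defn}

Fix a dimension function. Let $\HH_d$ be the set of points of dimension $d$, and $\HH_{\leq d}$ the set of points of dimension at most $d$. The latter is specialization closed, and we abbreviate it to ${\leq}d$ in subscripts. For $d\in\ZZ$ we put $\G_d=\G_{\leq d}L_{\leq d-1}$.

\begin{lem}\label{lem_layer}
For $d\in\ZZ$ there is an isomorphism
\[
e_{\leq d}\otimes f_{\leq d-1}\cong\coprod_{x\in\HH_d}g_x,
\]
and $g_x\otimes g_y=0$ for distinct $x,y\in\HH_d$.
\end{lem}
\begin{proof}
Put $W=\HH_{\leq d-1}$. By the definition of a dimension function, $\V(x)\setminus\{x\}\subseteq W$ for every $x\in\HH_{\leq d}$. So the subsets $\V(x)$ with $x\in\HH_{\leq d}$, whose union is $\HH_{\leq d}$, meet one another only inside $W$. Proposition~\ref{prop_split} gives
\[
e_{\leq d}\otimes f_W\cong\coprod_{x\in\HH_{\leq d}}e_{\V(x)}\otimes f_W.
\]
If $\dim x<d$ the summand is zero by \eqref{eq_nested}. If $\dim x=d$ then $\V(x)\cap W=\V(x)\setminus\{x\}=\V(x)\cap\Z(x)$, so the summand is $g_x$ by Lemma~\ref{lem_excision}. Distinct summands have zero tensor product by Lemma~\ref{lem_vanish}.
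\end{proof}

It remains to let this isomorphism act on $\K$.

\begin{thm}\label{thm_main}
Let $\T$ be a rigidly-compactly generated tensor triangulated category with $\Spc\T^c$ noetherian, acting on a triangulated category $\K$ with coproducts. Let $\dim$ be a dimension function on $\Spc\T^c$.
\begin{enumerate}
\item The subcategories $\G_{\leq d}\K$, for $d\in\ZZ\cup\{\pm\infty\}$, form an increasing filtration of $\K$ by localizing submodules, with $\G_{\leq\infty}\K=\K$.
\item For $d\in\ZZ$ there are triangle equivalences
\[
\G_{\leq d}\K/\G_{\leq d-1}\K\;\simeq\;\G_d\K\;\simeq\;\prod_{x\in\HH_d}\G_x\K.
\]
\item Each $A\in\K$ has a functorial tower of triangles
\[
\G_{\leq d-1}A\to\G_{\leq d}A\to A_d\to\Sigma\G_{\leq d-1}A\qquad(d\in\ZZ),
\]
compatible with the maps $\G_{\leq d}A\to A$, and naturally in $A$ we have
\[
A_d\cong\coprod_{x\in\HH_d}\G_xA.
\]
\item The tower is unique. Precisely, given triangles $B_{d-1}\to B_d\to C_d\to\Sigma B_{d-1}$ and compatible maps $B_d\to A$ with source in $\G_{\leq d}\K$ and cone in $L_{\leq d}\K$, there is a unique isomorphism over $A$ from this tower to that of \textup{(3)}.
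\end{enumerate}
\end{thm}
\begin{proof}
(1) The inclusions follow from \eqref{eq_nested}, and $f_{\leq\infty}=0$ by (C) with $c=\one$.

(3) Tensor the triangle (C) for $\HH_{\leq d-1}$ with $e_{\leq d}$. By \eqref{eq_nested} and Lemma~\ref{lem_layer} we get a triangle
\[
e_{\leq d-1}\to e_{\leq d}\to\coprod_{x\in\HH_d}g_x\to\Sigma e_{\leq d-1}
\]
whose first map commutes with the maps to $\one$. Now apply $-\act A$. The third term becomes $A_d=\G_dA\cong\coprod_x\G_xA$.

(2) The first equivalence is Bousfield localization at $\HH_{\leq d-1}$, applied to the module $\G_{\leq d}\K$. For the second, note that $\G_x\K\subseteq\G_d\K$ for $x\in\HH_d$, since $\G_x$ is a summand of $\G_d$. So we have exact functors
\[
A\longmapsto(\G_xA)_{x\in\HH_d}\qquad\text{and}\qquad(B_x)_{x\in\HH_d}\longmapsto\coprod_xB_x
\]
between $\G_d\K$ and $\prod_x\G_x\K$. By Lemma~\ref{lem_layer} they are mutually quasi-inverse: we have natural isomorphisms $\coprod_x\G_xA\cong\G_dA\cong A$ and $\G_y\coprod_xB_x\cong\G_yB_y\cong B_y$.

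(4) Uniqueness of localization triangles gives unique isomorphisms $B_d\cong\G_{\leq d}A$ over $A$. They commute with the transition maps, because a morphism from an object of $\G_{\leq d}\K$ to $\G_{\leq d}A$ is determined by its composite to $A$. They therefore extend to isomorphisms of triangles, and do so uniquely since $\Hom(\Sigma B_{d-1},A_d)=0$.
\end{proof}

\begin{rem}
In \cite[Lemma~4.2]{Ste12} the category $\G_d\K$ is also described as the class of objects $A$ whose support $\supp A=\{x\mid\G_xA\neq0\}$ lies in $\HH_d$. This is not part of the theorem, but we include a proof for completeness. By \eqref{eq_nested} we have $g_y\otimes f_V=0$ for $y\in V$ and $g_y\otimes e_V=0$ for $y\notin V$. So $\supp A\subseteq\HH_d$ if and only if $\G_{\leq d-1}A$ and $L_{\leq d}A$ have empty support. It thus suffices to recall why an object $A\neq0$ has non-empty support (compare \cite{BHS,San}).

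Write the ideal of compact objects annihilating $A$ as $\T^c_U$. It does not contain $\one$, so we may choose $x\notin U$ with $\V(x)$ minimal. Then $\V(x)\cap\Z(x)\subseteq U$, so $\G_{\V(x)}\G_{\Z(x)}A=0$ by the argument of Lemma~\ref{lem_vanish}. Hence $\G_xA\cong\G_{\V(x)}A$. If this were zero, every $c\cong c\otimes e_{\V(x)}$ in $\T^c_{\V(x)}$ would annihilate $A$, forcing $x\in U$.
\end{rem}

\section{Filtrations of Gorenstein injective sheaves}\label{sec_gor}

Let $X$ be a separated noetherian scheme, and let all sheaves be quasi-coherent. The derived category $\mathsf D(X)$ is rigidly-compactly generated with spectrum $X$. It acts on the homotopy category $\mathsf S(X)$ of acyclic complexes of injective sheaves: one replaces an object of $\mathsf D(X)$ by a K-flat complex of flat sheaves and then takes the tensor product \cite[Section~3]{Ste14}. We use the dimension function $x\mapsto\dim\V(x)$.

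Call a sheaf \emph{concentrated at $x$} if it is the skyscraper sheaf at $x$ of an $\mathfrak m_x$-torsion $\OO_{X,x}$-module; this is what it means to be $\mathfrak m_x$-local and $\mathfrak m_x$-torsion. Let $J(x)$ be the sheaf so obtained from the injective hull of $k(x)$. Injectivity is a local property, and the injective sheaves are exactly the direct sums of sheaves $J(x)$ \cite[Chapter~II, \S7]{Har}. For a specialization closed subset $V$, let $t_V$ take a sheaf to its subsheaf of sections supported in $V$. On a direct sum of sheaves $J(x)$, it picks out the summands with $x\in V$.

We first identify $\G_V$ on $\mathsf S(X)$. The argument is a standard noetherian induction; for closed subsets of an affine scheme compare \cite[Proposition~3.3]{Sha}.

\begin{lem}\label{lem_torsion}
For $E\in\mathsf S(X)$, the inclusion $t_VE\to E$ is isomorphic to $\G_VE\to E$ in the homotopy category. In particular $t_VE$ is an acyclic complex of injectives.
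\end{lem}
\begin{proof}
Let $F$ be a complex of flat sheaves and $I$ a complex of injective sheaves. Suppose that for each $x$, either $F\otimes k(x)$ is acyclic or $J(x)$ occurs in no term of $I$. We claim that the complex of injectives $F\otimes I$ is contractible, or equivalently that it is acyclic with injective cycles.

This is local, so let $X=\Spec R$. It suffices that $\Hom_R(M,F\otimes I)$ be acyclic for all finitely generated $M$: the case $M=R$ gives acyclicity, and then $\Ext^1_R(M,-)$ vanishes on the cycles. If this fails then, by prime filtrations, there is a prime $\pp$ maximal such that $N=\Hom_R(R/\pp,F\otimes I)$ is not acyclic. For $a\notin\pp$ the sequence $0\to R/\pp\xrightarrow{a}R/\pp\to R/(\pp,a)\to0$ and maximality show that $a$ acts invertibly on $H^*N$. So $N$ is quasi-isomorphic to
\[
N_\pp\cong(F\otimes_Rk(\pp))\otimes_{k(\pp)}\Hom_{R_\pp}(k(\pp),I_\pp).
\]
By assumption the first factor is acyclic or the second is zero. This contradiction proves the claim.

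Now represent $e_V\to\OO_X$ by a chain map $F\to\OO_X$, with $F$ a K-flat complex of flat sheaves, and let $F'$ be its cone. If $x\notin V$ then $F\otimes k(x)$ is acyclic, since this holds for the perfect complexes supported in $V$. If $x\in V$ then $F'\otimes k(x)$ is acyclic, since $c\otimes f_V=0$ for some perfect complex $c$ with $c\otimes k(x)\neq0$. By the claim, $F'\otimes t_VE$ and $F\otimes(E/t_VE)$ are contractible. As $t_VE\to E$ is split in each degree, the maps
\[
t_VE\longleftarrow F\otimes t_VE\longrightarrow F\otimes E=\G_VE
\]
are homotopy equivalences over $E$.
\end{proof}

When $X$ is Gorenstein, the \emph{Gorenstein injective} sheaves are the sheaves of cycles $Z^0E$ with $E\in\mathsf S(X)$, and $Z^0$ identifies $\mathsf S(X)$ with their stable category \cite[Section~7]{Kra05}. We can now prove \cite[Theorem~5.7]{Ste12}. For other extensions of the affine case \cite{EH}, see \cite{FSW,HLG}.

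\begin{thm}\label{thm_gor}
Let $X$ be a separated Gorenstein scheme of Krull dimension $n$ and $G$ a Gorenstein injective sheaf. The subsheaves $G_{\leq i}=t_{\leq i}G$ form a functorial filtration
\[
0=G_{\leq-1}\subseteq G_{\leq0}\subseteq\cdots\subseteq G_{\leq n}=G
\]
with Gorenstein injective terms and factors. We have $G_{\leq i}/G_{\leq i-1}\cong\bigoplus_{x\in\HH_i}G_x$ with $G_x$ concentrated at $x$, and this property determines the filtration. The sheaf $G_x$ is injective when $\OO_{X,x}$ is regular. In the stable category the filtration becomes the tower of Theorem~\ref{thm_main}.
\end{thm}
\begin{proof}
Write $G=Z^0E$ with $E\in\mathsf S(X)$. By Lemma~\ref{lem_torsion} and Theorem~\ref{thm_main}(4), the complexes $E_{\leq i}=t_{\leq i}E$ and $E_i=E_{\leq i}/E_{\leq i-1}$ lie in $\mathsf S(X)$ and form the tower of $E$. The terms of $E_i$ are sums of sheaves $J(x)$ with $x\in\HH_i$. No point of $\HH_i$ specializes to another, so the subcomplex $E_x=t_{\V(x)}E_i$ consists of the copies of $J(x)$, and $E_i=\bigoplus_{x\in\HH_i}E_x$.

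The functor $Z^0$ commutes with $t_{\leq i}$ and with direct sums, and it is exact on short exact sequences of acyclic complexes. Applying it gives the filtration, its factors with $G_x=Z^0E_x$, and the last assertion. The complex $E_x$ is the skyscraper at $x$ of an acyclic complex of $\mathfrak m_x$-torsion injective $\OO_{X,x}$-modules. So $G_x$ is concentrated at $x$, and it is injective if $\OO_{X,x}$ has finite global dimension.

Finally, let $G'_{\leq i}$ be any filtration with factors of the stated form. Then $G'_{\leq i}$ is supported in $\HH_{\leq i}$, while $G/G'_{\leq i}$ has no non-zero section supported there. Hence $G'_{\leq i}=t_{\leq i}G$.
\end{proof}

\begin{thebibliography}{BGPW}

\bibitem[BGPW]{BGPW} S.~Balchin, J.~P.~C.~Greenlees, L.~Pol, and J.~Williamson, \emph{Torsion models for tensor-triangulated categories}, arXiv:2501.05180.

\bibitem[Bal05]{Bal05} P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

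\bibitem[Bal07]{Bal07} P.~Balmer, \emph{Supports and filtrations in algebraic geometry and modular representation theory}, Amer. J. Math. \textbf{129} (2007), 1227--1250.

\bibitem[BF]{BF} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 1161--1185.

\bibitem[BHS]{BHS} T.~Barthel, D.~Heard, and B.~Sanders, \emph{Stratification in tensor triangular geometry with applications to spectral Mackey functors}, Camb. J. Math. \textbf{11} (2023); arXiv:2106.15540.

\bibitem[Bel]{Bel} N.~Bellumat, \emph{The local-to-global principle via topological properties of the tensor triangular support}, arXiv:2404.08422.

\bibitem[BIK]{BIK11} D.~Benson, S.~B.~Iyengar, and H.~Krause, \emph{Stratifying triangulated categories}, J. Topol. \textbf{4} (2011), 641--666.

\bibitem[EH]{EH} E.~E.~Enochs and Z.~Huang, \emph{Canonical filtrations of Gorenstein injective modules}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2415--2421.

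\bibitem[FSW]{FSW} A.~J.~Feickert and S.~Sather-Wagstaff, \emph{Gorenstein injective filtrations over Cohen--Macaulay rings with dualizing modules}, arXiv:1412.2654.

\bibitem[Har]{Har} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[HLG]{HLG} M.~Hrbek and G.~Le~Gros, \emph{Restricted injective dimensions over Cohen--Macaulay rings}, arXiv:2305.18884.

\bibitem[Kra05]{Kra05} H.~Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem[Kra10]{Kra10} H.~Krause, \emph{Localization theory for triangulated categories}, in: Triangulated categories, London Math. Soc. Lecture Note Ser. \textbf{375}, Cambridge Univ. Press, 2010, 161--235.

\bibitem[San]{San} W.~T.~Sanders, \emph{Support and vanishing for non-Noetherian rings and tensor triangulated categories}, arXiv:1710.10199.

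\bibitem[Sha]{Sha} L.~Shaul, \emph{K-injective complexes in commutative algebra}, arXiv:2610.05884.

\bibitem[Ste12]{Ste12} G.~Stevenson, \emph{Filtrations via tensor actions}, arXiv:1206.2721.

\bibitem[Ste13]{Ste13} G.~Stevenson, \emph{Support theory via actions of tensor triangulated categories}, J. Reine Angew. Math. \textbf{681} (2013), 219--254.

\bibitem[Ste14]{Ste14} G.~Stevenson, \emph{Subcategories of singularity categories via tensor actions}, Compos. Math. \textbf{150} (2014), 229--272.

\bibitem[Ste17]{Ste17} G.~Stevenson, \emph{The local-to-global principle for triangulated categories via dimension functions}, J. Algebra \textbf{473} (2017), 406--429.

\end{thebibliography}

\end{document}
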